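\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[A Morse correspondence for neckpinches]{A Morse correspondence for the formation of nondegenerate neckpinches}
\author{Claude}
\date{Autonomous unpublished manuscript}

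\begin{abstract}
We determine the singularities of a mean curvature flow whose initial hypersurface is, in a large ball, the graph of $\ve f+o(\ve)$ over a cylinder $\R^k\times\Sp^{n-k}$. Let $F$ be the time one heat evolution of the spherical mean of $f$. If $F$ is a Morse function and $\ve$ is small, the singular points of the flow, including those after the first singular time, are in bijection with the critical points of $F$. A critical point of index $j$ produces a nondegenerate singularity modeled on $\R^{k-j}\times\Sp^{n-k+j}$. To obtain this in the region $|x|<d$ it suffices to know the initial data in a ball of radius $2\sqrt{|\log\ve|}+d$, and this radius is optimal, including the additive constant. The case $f=|x|^2$ gives the formation theorem of Choi, Daskalopoulos and Sesum on the optimal scale and without their entropy and angular hypotheses.
\end{abstract}

\maketitle
\tableofcontents

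\section{Introduction}

Hypersurfaces $M_t\subset\R^{n+1}$ evolve by mean curvature flow if their velocity is $-H\nu$. Closed solutions become singular in finite time, and the blow-ups at a singular point are self-shrinking \cite{Hu2}. The most important models are the generalized cylinders, and the simplest way for a flow to approach one is the nondegenerate neckpinch, a notion going back to Angenent and Vel\'azquez \cite{AV}. Nondegenerate singularities are isolated \cite{SX1,SWX} and stable \cite{SX2}. Building on \cite{Sz1,Sz2}, Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS} have shown that, together with round points, they are the only singularities of a generic flow in $\R^3$ and of a generic mean convex flow in any dimension.

These results do not say which singularities a given initial hypersurface will form. Gang, Knopf and Sigal \cite{GKS} answered this question for an open class of entire graphs over a cylinder in $\R^3$. A local result in all dimensions was recently given by Choi, Daskalopoulos and Sesum \cite[Theorems 1.1 and 1.2]{CDS}, as a dynamical counterpart of the rigidity of cylinders \cite{CIM}. They assume that the initial radius is
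\[
\sqrt{2(n-k)}+\ve|x|^2+o(\ve)(1+|x|^2)\qquad\text{for }|x|\le L_\ve,
\]
with an entropy bound, bounds on four derivatives, and angular derivative of size $o(\ve)$. They conclude that a nondegenerate neckpinch forms. Their proof takes $L_\ve\ge\ve^{-1/500}$. In this paper we replace $|x|^2$ by an arbitrary function, find all the singularities that form, and determine the optimal $L_\ve$.

We now describe the setting. Fix $1\le k<n$ and put $m=n-k$ and $q=\sqrt{2m}$. We write $X=(x,x')\in\R^k\times\R^{m+1}$, $\theta=x'/|x'|$, and $\cC_{n,k}=\{|x'|=q\}$. This cylinder collapses at time $t=1$. By a \emph{flow} we mean a unit-regular, cyclic, integral Brakke flow on $[0,\infty)$ that starts from a smooth embedded hypersurface of finite entropy and is smooth for a short time on each compact set. Elliptic regularization produces such a flow from every closed embedded hypersurface.

Suppose that a tangent flow at $(p,T)$ is a rotation of the multiplicity one shrinking $\cC_{n,l}$, with $l\ge1$. By \cite{CM1}, after a rotation the rescaled flow $e^{\tau/2}(M_{T-e^{-\tau}}-p)$ converges to $\cC_{n,l}$. By the normal form theorem of Sun and Xue \cite{SX1} (see \cite[\S1]{SWX} and \cite[\S2]{DHS} for weak flows), the axial coordinates $y$ can be chosen so that its graph function satisfies, on compact sets,
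\begin{equation}\label{normal}
v=\frac{\sqrt{2(n-l)}}{4\tau}\sum_{i\in\cI}(y_i^2-2)+o(\tau^{-1}),\qquad \cI\subset\{1,\dots,l\}.
\end{equation}
By interior estimates, \eqref{normal} may be differentiated in space.

\begin{definition}
The singularity is \emph{nondegenerate} if $\cI=\{1,\dots,l\}$. A spherical singularity counts as a nondegenerate singularity modeled on $\cC_{n,0}$.
\end{definition}

Fix $d\in\R$ and $\Lambda\ge1$. We consider flows $M^\ve_t$, with $\ve\to0$, such that
\begin{equation}\label{H1}
M_0^\ve\cap B_L=\{|x'|=q+\ve f_\ve(x,\theta)\}\cap B_L,\qquad L=2\sqrt{|\log\ve|}+d,
\end{equation}
where
\begin{equation}\label{H2}
f_\ve\to f\ \text{ locally uniformly},\qquad |f_\ve|\le\Lambda e^{\Lambda|x|},\qquad \sup|\nabla(\ve f_\ve)|\to0 .
\end{equation}
Nothing is assumed outside $B_L$, and the entropies need not be uniformly bounded. Let $\bar f(x)$ be the mean of $f(x,\cdot)$ over the sphere, and define
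\[
F(x)=(e^{\Delta}\bar f)(x)=(4\pi)^{-k/2}\int_{\R^k}\bar f(z)\,e^{-|x-z|^2/4}\,dz .
\]
For $\Omega\subset\R^k$, let $\cQ_\Omega=\{(x,x',t):x\in\Omega,\ |x'|<2q,\ 0\le t\le2\}$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2} with $d>0$, and let $\Omega$ be an open set with closure in $\{|x|<d\}$. Suppose that $F$ has no critical point on $\partial\Omega$, and that its critical points $\xi_1,\dots,\xi_N$ in $\Omega$ are nondegenerate. Then, for all sufficiently small $\ve$, the flow $M^\ve_t$ has exactly $N$ singular points $(p_\alpha,T_\alpha)$ in $\cQ_\Omega$. They satisfy
\[
p_\alpha=(\xi_\alpha,0)+o(1),\qquad T_\alpha=1+\frac{2\ve}{q}F(\xi_\alpha)+o(\ve).
\]
If $\xi_\alpha$ has Morse index $j$, then $(p_\alpha,T_\alpha)$ is a nondegenerate singularity modeled, up to rotation, on $\cC_{n,k-j}$.
\end{theorem}

Thus minima of $F$ give neckpinches modeled on the original cylinder, maxima give round points, and saddles give the cylinders in between. If the hypotheses hold on balls of radius $L_\ve$ with $L_\ve-2\sqrt{|\log\ve|}\to\infty$, then every bounded $\Omega$ is allowed.

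\begin{corollary}\label{convex}
If $\bar f$ is convex and tends to $+\infty$ at infinity, then $F$ has exactly one critical point $\xi$. If $\xi\in\Omega\Subset\{|x|<d\}$ and $\ve$ is small, the flow has exactly one singular point in $\cQ_\Omega$. It is a nondegenerate neckpinch modeled on $\cC_{n,k}$.
\end{corollary}

For $f=|x|^2$ we have $F=|x|^2+2k$, and the corollary contains \cite[Theorem 1.2]{CDS}. It also covers every positive definite quadratic form, flat necks such as $|x|^4$, and arbitrary angular terms of order $\ve$.

The singularities are governed by $F$ and not by $f$. For example, if $k=1$ and $f=x^4-ax^2$, then $F=x^4+(12-a)x^2+\text{const}$. For $0<a<12$ the two initial necks produce a single neckpinch, while for $a>12$ there are two neckpinches followed by a round point. Since $e^\Delta$ is bijective on polynomials, every Morse polynomial occurs as $F$.

Our second result shows that the radius in \eqref{H1} cannot be reduced.

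\begin{theorem}\label{sharp}
Let $d\in\R$ and $\xi\in\R^k$ with $|\xi|>d$. There are flows of closed hypersurfaces satisfying \eqref{H1} and \eqref{H2} with $f=|x-\xi|^2$, and a neighborhood $\Omega$ of $\xi$, such that $M^\ve_t$ has no singular point in $\cQ_\Omega$ for small $\ve$.
\end{theorem}

In particular, the bending $\ve|x|^2$ on a ball of radius $2\sqrt{|\log\ve|}+d$ forces a singularity near the origin if $d>0$, and does not if $d<0$. We do not treat the borderline case $|\xi|=d$. The nondegeneracy of the critical points cannot be dropped either; see Remark \ref{deg}.

\subsection{Outline of the proofs}
In Section \ref{s2} we linearize the flow before the singular time, using barriers that capture the sharp Gaussian decay. In Section \ref{s3} we pass to the arrival time $u$, whose critical points are the singular points of the flow. We prove a maximum principle for its linearized equation that holds across singularities, and deduce that $\ve^{-1}D_xu$ converges uniformly.

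The main difficulty is that, near a critical point of positive index, the flow changes from one cylinder to another through ancient ovals, at scales that the linearization does not see. In Section \ref{s4} we classify the solutions of the linearized equation on these ovals that grow at most like $|X|^{3/2}$. This yields a growth estimate for all directional derivatives of $u$, valid at every scale. In Section \ref{s5} we show that such an estimate implies nondegeneracy. In Section \ref{s6} we prove Theorem \ref{main}; the type of each singularity is read off from the signature of a matrix that stays invertible at all scales. Section \ref{s7} contains the proof of Theorem \ref{sharp}.

Besides \eqref{normal}, the main external input is the work of Bamler and Lai \cite{BL}, recalled in Theorem \ref{BL}. Dividing Jacobi fields by $H$ is a standard device. The choice of a worst scale in Sections \ref{s4} and \ref{s6} is in the spirit of \cite{Si}, and counting ancient solutions by means of a blow-down is modeled on \cite{CM3}. Proposition \ref{crit} is close to the exponential decay in degenerate directions found in \cite{Sz2}, and we give a direct proof. The analogy between nondegenerate singularities and Morse theory is developed in \cite{SWX,BSW}. For semilinear heat equations, blow-up points have been located by means of a linear problem in \cite{IY}.

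\subsection{Notation}
We write $D$ for the Euclidean derivative, $\partial_a=a\cdot D$, and $B_r(p)$ for balls in $\R^{n+1}$. On a flow, $\nabla$ and $\Delta$ are intrinsic, $\partial_t$ is the normal time derivative, and $\nu$ is the outward normal. Constants $c,C,K$ are independent of $\ve$ and may change from line to line. Statements about $\ve\to0$ are proved along arbitrary sequences, and we pass to subsequences freely.

\section{Graphical estimates and linearization before the singular time}\label{s2}

The goal of this section is to control the flow up to time $1-L^{-6}$. For a smooth function $\phi(X,t)$ and a unit vector $\nu$, put $\Box\phi=\partial_t\phi-\operatorname{tr}_{\nu^\perp}D^2\phi$. Along a smooth flow this is $(\partial_t-\Delta)\phi$.

We use the following comparison principle. Suppose that $\phi<0$ on $\partial B_L$, that $\phi\le0$ on $M_0\cap B_L$, and that $\Box\phi\le0$ for all $\nu$ wherever $\phi>0$. Then $\phi\le0$ on the support of the flow in $B_L$. This follows by testing Brakke's inequality with $\phi_+^3$.

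For $\lambda\ge0$, let $\Psi_\lambda(X,t)$ be the mean of $e^{\lambda e\cdot X+\lambda^2t}$ over unit vectors $e\in\R^{n+1}$. Then
\begin{equation}\label{psi}
\Box\Psi_\lambda\ge0,\qquad |D\Psi_\lambda|\le\lambda\Psi_\lambda,\qquad
\frac{c}{(1+\lambda|X|)^{n}}\le\frac{\Psi_\lambda}{e^{\lambda|X|+\lambda^2t}}\le1 .
\end{equation}
We measure the distance to the shrinking cylinder by $G=|x'|^2-2m(1-t)$.

\begin{lemma}\label{graph}
Consider a sequence of flows and radii $L\to\infty$ such that $M_0\cap B_L$ is the graph $|x'|=U(x,\theta)$, with $\|U-q\|_{C^1}\to0$. Let $\Phi$ be a nonnegative linear combination of the $\Psi_\lambda$ such that $|U-q|\le\Phi$ on $M_0\cap B_L$ and $\Phi\ge L^2$ on $\partial B_L$. Assume that $L^N\Phi\to0$ uniformly on $B_{L/3}\times[0,1+L^{-6}]$ for every $N$. Then the following hold for large $L$.
\begin{enumerate}
\item[(a)] On the support of the flow in $B_L$ we have $G\le C\Phi$ for $t\le2$, and $|G|\le C(1-t)^{-K}\Phi$ for $t<1$.
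\item[(b)] In $B_{L/4}$ the flow is smooth for $0\le t\le1-L^{-6}$ and empty for $1+L^{-6}\le t\le2$.
\item[(c)] Fix $\eta>0$. For $\eta\le t\le1-L^{-6}$, the flow in $B_{L/4}$ is a graph $|x'|=\sqrt{2m(1-t)}+v$, and
\[
|\nabla^jv|\le C_{j,\eta}(1-t)^{-K_j}\sup_{B_\eta(X)}\Phi(\cdot,t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_x$ be the $\R^k$ component of $\nu$. Direct computation gives
\begin{equation}\label{boxG}
\Box G=-2|\nu_x|^2,\qquad |DG|^2-(DG\cdot\nu)^2\ge4|x'|^2|\nu_x|^2 .
\end{equation}
The first identity implies $G\le C\Phi$. For the lower bound, put $s=-G/(1-t)\le2m$ and $Z=e^s-1$. By \eqref{boxG},
\begin{equation}\label{boxZ}
(1-t)\Box Z\le e^s\Big(s+\big(2-4(2m-s)\big)|\nu_x|^2\Big).
\end{equation}
The coefficient of $|\nu_x|^2$ is nonpositive unless $s>2m-\frac12$. Hence the right side is at most $KZ$ wherever $Z>0$. Comparing the function $(1-t)^KZ\le e^{2m}$ with $C\Phi$, and using $s\le Z$, we obtain (a).

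At $t=1+L^{-6}$ we have $G\ge2mL^{-6}>C\Phi$ in $B_{L/3}$, so the flow is empty there. By avoidance it stays out of $B_{L/4}$ until $t=2$.

For the rest we use the following form of pseudolocality (compare \cite{INS,EH}). Suppose that a sequence of flows starts, on balls exhausting $\R^{n+1}$, from graphs over $\cC_{n,k}$ with $C^1$ norms tending to zero. Suppose also that $G\to0$ locally uniformly on their supports in $\{t<1\}$. The localized monotonicity formula \cite{E} gives local area bounds, and shows that the Gaussian density ratios at small scales are close to one for a definite time. By White's theorem \cite{W}, the flows are locally smooth with $|A|^2\le C/t$ during that time. Any limit is therefore a nonzero unit-regular flow of multiplicity one supported on the shrinking cylinder. So it is the cylinder, and the convergence is smooth on compact subsets of $\{0<t<1\}$.

It follows that a fixed small $C^1$ norm and a fixed small bound for $G$, on a fixed large ball, imply smoothness on a smaller ball for $t\le7/8$. They also imply graphicality there, with small $C^2$ norm, for $\eta/2\le t\le7/8$. We apply this around each point of the axis. By (a), $v$ is smaller than any power of $L^{-1}$, and by interior estimates so are its derivatives. We may thus dilate by a factor two, restart at $t=3/4$, and repeat. After $O(\log L)$ steps we reach $t=1-L^{-6}$, and the radius $L/3$ has decreased by a bounded amount. This proves (b) and graphicality. The bound in (c) follows from (a) and interior estimates on parabolic balls of radius $c\eta\sqrt{1-t}$, because $\Phi$ is nondecreasing in $t$.
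\end{proof}

Now assume \eqref{H1} and \eqref{H2}, and note that
\begin{equation}\label{eps}
\ve=e^{-L^2/4+Ld/2-d^2/4}.
\end{equation}
By \eqref{psi}, for each fixed $\eta>0$ Lemma \ref{graph} applies with
\begin{equation}\label{Phi}
\Phi=C\ve\Psi_{\Lambda+1}+e^{\eta L-L^2/2}\Psi_{L/2}.
\end{equation}
Indeed, on $B_{L/3}\times[0,1+L^{-6}]$ the second term is at most $e^{-L^2/12+O(L)}$. Let $f_j$ be the component of $f$ in the spherical harmonics of degree $j$, and put $\mu_j=j(j+m-1)/(2m)$. Thus $\mu_0=0$, $\mu_1=\frac12$ and $\mu_2>1$.

\begin{lemma}\label{lin}
On compact subsets of $\{0<t<1\}$, the restriction of $G/\ve$ to the flow converges smoothly to
\[
\Gamma=2q\sum_{j\ge0}(1-t)^{\mu_j}e^{t\Delta_x}f_j .
\]
\end{lemma}

\begin{proof}
The second term in \eqref{Phi} is $o(\ve)$ on compact subsets of $\{t<1\}$. By Lemma \ref{graph}, $G/\ve$ therefore subconverges to some $\Gamma$ with $|\Gamma|\le C(1-t)^{-K}e^{(\Lambda+1)|x|}$. Since $\Box G=O(\ve^2)$ by \eqref{boxG}, $\Gamma$ solves the heat equation on the shrinking cylinder.

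To find its initial value, fix $p\in\cC_{n,k}$ and $\sigma>0$. In $B_1(p)\times[0,\frac12]$ the flow is smooth and $|G|\le C\ve$. There $\Box G\le0$, and $\Box Z\le C\ve$ by \eqref{boxZ}. For $C_\sigma$ large, the maximum principle bounds $G$ and $Z$ from above by
\[
\ve\Big(\pm2qf(p)+\sigma+C_\sigma\big(|X-p|^2+(2n+1)t\big)\Big),
\]
with the signs $+$ and $-$ respectively. Hence $\Gamma\to2qf$ locally uniformly as $t\to0$. Uniqueness for solutions of exponential growth gives the formula.
\end{proof}

We regard $V=\Gamma/(2m)$ as a function on $\{0<|x'|<q\}$ by substituting $t=1-|x'|^2/(2m)$. Locally uniformly in $x$, as $x'\to0$,
\begin{equation}\label{V}
\begin{aligned}
D_xV&=\tfrac2q\,DF(x)+b(x)x'+O(|x'|^2),\\
2V-X\cdot DV&=\tfrac2q\,(2F-x\cdot DF)+O(|x'|),
\end{aligned}
\end{equation}
where $b$ is a smooth matrix-valued function.

\section{The arrival time and its linearized equation}\label{s3}

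In this section we extend the linearization through the singular times. Until Proposition \ref{C1}, we only assume that the flows $M^\ve_t$ satisfy the hypotheses of Lemma \ref{graph}.

\subsection{Canonical neighborhoods}
An ancient unit-regular integral Brakke flow is \emph{asymptotically cylindrical} if its blow-down is, up to rotation, a multiplicity one shrinking $\cC_{n,l}$ with $0\le l<n$.

\begin{theorem}[Bamler--Lai {\cite[Theorems 1.2, 1.3, 1.10 and 1.15]{BL}}]\label{BL}
\leavevmode
\begin{enumerate}
\item[(a)] An asymptotically cylindrical flow is convex and noncollapsed. Either it is a smooth translator, or after a rigid motion and a time shift it is $\R^l\times N_t$. Here $N_t$ is a round sphere or a compact ancient oval that becomes extinct at the origin at time zero and is invariant under the reflections in the coordinate hyperplanes. A limit of asymptotically cylindrical flows is asymptotically cylindrical, a plane, or empty.
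\item[(b)] For every $\eta>0$ there is $\delta>0$ with the following property. Suppose that $r_0^{-1}(M_{t_0}-p_0)$ is $\delta$-close to $\cC_{n,k}$ in $C^{[1/\delta]}(B_{1/\delta})$. Then, in $B_{r_0/\eta}(p_0)\times[t_0,t_0+r_0^2/\eta]$, the support of the flow is the graph $t=u(X)$ of a continuous function on the region enclosed by the neck. Every singular point there has a multiplicity one cylindrical or spherical tangent flow. At every regular point $H\ne0$, and the flow rescaled by $|H|$ is $\eta$-close to an asymptotically cylindrical flow, in $C^{[1/\eta]}$ on $B_{1/\eta}\times[-1/\eta,0]$, as far as it is defined.
\end{enumerate}
\end{theorem}

For the reflection symmetry of noncollapsed ovals, see also \cite{CDZ}. We call the arrival time $u$ of a flow $\R^l\times N_t$ as in (a), or a rotation of it, a \emph{model}. In coordinates $X=(y,z)\in\R^l\times\R^{n+1-l}$, it depends only on $z$, is even in each $z_j$, and is negative off its critical set $\{z=0\}$. The hypersurfaces $N_t$ are strictly convex and shrink to a round point \cite{Hu1}.

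\begin{proposition}\label{arr}
On every bounded subset of $W=\{|x'|<q/2\}$ and for small $\ve$, the flow has an arrival time $u=u_\ve$ with the following properties.
\begin{enumerate}
\item[(a)] The function $u$ is $C^{1,1}$, and its critical points are exactly the singular points of the flow. Elsewhere it is smooth, $|Du|=1/H$, and
\begin{equation}\label{bounds}
|D^2u|\le C_0,\qquad |D^ju|\le C_j|Du|^{2-j}.
\end{equation}
At a critical point $p$ we have $\limsup_{X\to p}|Du(X)|/|X-p|>0$. Moreover $u_\ve\to u_0=1-|x'|^2/(2m)$ in $C^1_{\rm loc}(W)$.
\item[(b)] Let $\ve_i\to0$ and $r_i\to0$, and let $p_i$ be a bounded sequence of critical points of $u_{\ve_i}$. Then $r_i^{-2}\big(u_{\ve_i}(p_i+r_iX)-u_{\ve_i}(p_i)\big)$ subconverges in $C^1_{\rm loc}(\R^{n+1})$ to a model.
\end{enumerate}
Models are also $C^{1,1}$ and satisfy \eqref{bounds}.
\end{proposition}

\begin{proof}
By Lemma \ref{graph}, Theorem \ref{BL}(b) applies at $t_0=\frac12$, with $\eta\to0$ as $\ve\to0$. Ancient noncollapsed flows satisfy $|\nabla^jA|\le C_jH^{j+1}$ with dimensional constants \cite{HK1,HK2}. The canonical neighborhoods and interior estimates transfer these bounds to our flows. In terms of $u$ they give \eqref{bounds}.

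At a singular point $p$, the supports of the rescaled flows converge to a shrinking cylinder or sphere. Hence $u(X)-u(p)=O(|X-p|^2)$, as in \cite{CM2}. Also $H\to\infty$ along regular points tending to $p$, since otherwise their canonical neighborhoods would bound the curvature in a backward neighborhood of $p$. Thus $Du$ is continuous and vanishes exactly on the singular set, and so it is Lipschitz by \eqref{bounds}. The same argument applies to models. The blow-ups of $u$ at $p$ now subconverge in $C^1$ to a nonzero quadratic form, which gives the $\limsup$. Finally, $u_\ve\to u_0$ off the axis by Lemma \ref{graph}, and hence in $C^1$ by \eqref{bounds}.

In (b), the functions subconverge in $C^1_{\rm loc}$ to some $u$ with $u(0)=0$ and $Du(0)=0$. The rescaled flows subconverge to an ancient unit-regular flow supported on the graph of $u$. The function $u$ is not constant, since the support of this flow reaches negative times. Choose $Y$ with $Du(Y)\ne0$. The canonical neighborhoods at $Y$ show that for $t\le u(Y)$ the limit flow is a limit of asymptotically cylindrical flows, and it is not flat. So it is asymptotically cylindrical. It is not a translator, because $Du(0)=0$. Hence $u$ is a model.
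\end{proof}

\subsection{A maximum principle across singularities}
On the regular set of an arrival time $u$, consider the operator
\[
\cP w=(\partial_t-\Delta)w-2\nabla\log H\cdot\nabla w=H^{-1}(\partial_t-\Delta-|A|^2)(Hw).
\]
The Jacobi fields $H$, $\nu\cdot a$ and $X\cdot\nu+2tH$ show that $1$, $\partial_au$ and $2u-X\cdot Du$ solve $\cP w=0$. We call $w$ \emph{admissible} in either of two cases:
\begin{enumerate}
\item[(i)] $u$ is a translated and rescaled $u_\ve$, and $w$ is a linear combination of the solutions just listed;
\item[(ii)] $u$ is a model, and $w$ is a smooth solution of $\cP w=0$ on $\{u<0\}$ that is bounded on bounded sets.
\end{enumerate}
In case (ii), suprema of $w$ are taken over points of $\{u<0\}$.

\begin{lemma}\label{max}
Let $w$ be admissible, and suppose that $u\le t_0+\kappa r^2$ on $B_{R+r}(p)$. Put $E=B_R(p)\cap\{u>t_0\}$. Then, with $C=C(n,\kappa)$,
\[
w(X)\le Ce^{C|X-p|/r}\sup_{Y\in\partial E}w_+(Y)\,e^{-|Y-p|/r}\qquad\text{for }X\in E .
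\]
\end{lemma}

\begin{proof}
Let $h=|Du|$. Taking a step of length $r$ in the direction of $Du$ shows that $h\le(\kappa+C_0)r$ on $E$. On the regular set,
\[
\cP h=-|A|^2h\le-\frac1{nh},\qquad |\nabla h|\le C_0,\qquad |\cP(e\cdot X)|\le\frac{2C_0}{h}
\]
for unit vectors $e$. Hence $\psi_e=e\cdot(X-p)-2nC_0h$ satisfies $\cP\psi_e\ge0$ and $|\nabla\psi_e|\le C_1:=1+2nC_0^2$. Put $\lambda=\sqrt{n+1}/r$ and
\[
\Theta=\sum_{e=\pm e_1,\dots,\pm e_{n+1}}\exp\big(\lambda\psi_e+C_1^2\lambda^2(u-t_0)\big).
\]
Since $\cP u=1$, we have $\cP\Theta\ge0$. Moreover $C^{-1}e^{|X-p|/r}\le\Theta\le Ce^{C|X-p|/r}$ on $\bar E$. Choose $\Theta'$ to be the smallest nonnegative multiple of $\Theta$ with $\Theta'\ge w$ on $\partial E$. It suffices to prove that $w\le\Theta'$ in $E$.

In case (i), fix $\beta<1$ so close to one that
\[
\cP h^\beta\le\beta h^{\beta-2}\big(-\tfrac1n+(1-\beta)C_0^2\big)<0 .
\]
For $\sigma>0$, the function $w-\Theta'+\sigma h^\beta$ has no local maximum at a regular point. It has none at a critical point either, because $w-\Theta'$ is Lipschitz while $h$ grows linearly along some sequence, by Proposition \ref{arr}(a). Thus its maximum is attained on $\partial E$, and we let $\sigma\to0$.

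In case (ii), use $\sigma/u$ in place of $\sigma h^\beta$. This function tends to $-\infty$ at the critical set, and $\cP(1/u)<0$.
\end{proof}

\begin{lemma}\label{unif}
Suppose that $u_i\to u$ in $C^1_{\rm loc}$ on an open set, where $u$ is a model. Let $w_i$ be admissible for $u_i$ and locally uniformly bounded. Then a subsequence converges smoothly on $\{u<0\}$ to a solution $w$ of $\cP w=0$. If $w$ extends continuously to the critical set, the convergence is locally uniform on the whole open set.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{bounds} and interior estimates. Let $p$ be a critical point of $u$, fix a small $R$, and let $r<R$. Take $t_0=-C_0r^2$. For large $i$ we have $u_i>t_0$ on $B_r(p)$ and $u_i\le r^2$ on $B_{2R}(p)$. Lemma \ref{max}, applied to $\pm(w_i-w(p))$, gives
\[
\limsup_{i\to\infty}\sup_{B_r(p)}|w_i-w(p)|\le C\sup_{B_R(p)}|w(Y)-w(p)|\,e^{-|Y-p|/r}+Ce^{-R/r},
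\]
with $C$ independent of $r$. The right side tends to zero as $r\to0$.
\end{proof}

\subsection{Linearization through the singular times}

\begin{proposition}\label{C1}
Assume \eqref{H1} and \eqref{H2} with $d>0$. Then, locally uniformly on $W\cap B_d$,
\[
\ve^{-1}D_xu_\ve\to D_xV,\qquad \ve^{-1}\big(2(u_\ve-1)-X\cdot Du_\ve\big)\to2V-X\cdot DV .
\]
\end{proposition}

\begin{proof}
Let $w$ be $\partial_au_\ve$ for a unit vector $a\in\R^k$, or $2(u_\ve-1)-X\cdot Du_\ve$. Since $u_\ve=u_0+G/(2m)$, Lemma \ref{lin} gives the convergence off the axis. The limits extend continuously by \eqref{V}. By Lemma \ref{unif}, it remains to show that $|w|\le C\ve$ on compact subsets of $W\cap B_d$.

Fix a small $\eta>0$ and put $t_0=1-L^{-6}$. By Lemma \ref{graph}(c), in $B_{L/4}\times[\frac12,t_0]$ the flow is mean convex, so $w$ is defined there, and $|\nabla\log H|\le1/L$. Since $w$ vanishes for the exact cylinder, the same lemma gives
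\[
|w|\le C(1+|X|)(1-t)^{-K}\sup_{B_\eta(X)}\Phi ,
\]
with $\Phi$ as in \eqref{Phi}. It follows that, at $t=\frac12$ and on $\partial B_{L/4}$,
\[
|w|\le C\hat\Phi,\qquad \hat\Phi=\ve\Psi_{\Lambda+2}+e^{3\eta L-L^2/2}\Psi_{L/2}.
\]
By \eqref{psi} we have $\cP(e^t\hat\Phi)\ge0$, so $|w|\le C\hat\Phi$ throughout this region. By \eqref{eps}, $\hat\Phi\le C\ve$ on $B_{d-6\eta}$ for $t\le1$. This is the required bound where $u_\ve\le t_0$.

Now let $p\in B_{d-8\eta}$ with $u_\ve(p)>t_0$. Such a point is close to the axis, and $u_\ve\le1+L^{-6}$ by Lemma \ref{graph}(b). Since $w$ is bounded, Lemma \ref{max} with $r=L^{-3}$ and $R=\eta$ gives $|w(p)|\le C\ve+Ce^{-\eta L^3}\le C\ve$. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{A Liouville theorem on ancient ovals}\label{s4}

Our goal here is to classify the solutions of $\cP w=0$ of small growth on a model $u=u(z)$. Write $S_w(\rho)=\sup_{B_\rho}|w|$. Let $\cH_\gamma(u)$ be the space of admissible $w$ with $S_w(\rho)=O(\rho^\gamma)$ as $\rho\to\infty$. For $\gamma\ge1$ it contains
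\[
\cA(u)=\operatorname{span}\{1,\ y_1,\dots,y_l,\ \partial_{z_1}u,\dots,\partial_{z_{n+1-l}}u\}.
\]
Since $N_t$ shrinks to a round point, $D_zu=-z/(n-l)+o(|z|)$. Hence $\dim\cA(u)=n+2$, and each nonzero $w\in\cA(u)$ satisfies
\begin{equation}\label{order}
S_w(\rho)\ge c_w\,\rho\qquad\text{for small }\rho .
\end{equation}
If $u$ is a cylinder or a sphere, $\cA(u)$ is the space of affine functions.

\begin{lemma}\label{select}
Let $1<\gamma<2$, and suppose that $u_i\to u$ in $C^1_{\rm loc}(\R^{n+1})$, where $u$ is a model with $\cH_\gamma(u)=\cA(u)$. Let $w_i$ be admissible for $u_i$, with $S_{w_i}(1)=1$ and $S_{w_i}(\rho)\le C\rho^\gamma$ for $1\le\rho\le R_i$, where $R_i\to\infty$.
\begin{enumerate}
\item[(a)] A subsequence converges locally uniformly to a nonzero element of $\cA(u)$.
\item[(b)] There are no $s_i\in(0,1]$ such that $S_{w_i}(s_i)\to0$ and $S_{w_i}(\rho)\le C\rho^\gamma$ for $s_i\le\rho\le1$.
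\end{enumerate}
\end{lemma}

\begin{proof}
The limit $w$ given by Lemma \ref{unif} belongs to $\cH_\gamma(u)=\cA(u)$, so it is continuous. Hence the convergence is locally uniform and $S_w(1)=1$. In (b) we may assume that $s_i\to s$. If $s>0$, then $w=0$ on $B_s$. If $s=0$, then $S_w(\rho)\le C\rho^\gamma$ for all $\rho>0$. Both alternatives contradict \eqref{order}.
\end{proof}

\begin{proposition}\label{liouville}
Every model satisfies $\cH_{3/2}(u)=\cA(u)$.
\end{proposition}

\begin{proof}
Suppose first that $u$ is a cylinder or a sphere, and let $\gamma\in[1,2)$. Then $\cP$ is the heat operator. Expand $w\in\cH_\gamma(u)$ in the Gaussian $L^2$ space, using Hermite polynomials of degree $i$ in $y/\sqrt{-t}$ and spherical harmonics of degree $j$. The corresponding coefficient is a constant multiple of $(-t)^{i/2+\mu_j}$, where $\mu_j$ is computed with $n-l$ in place of $m$. Letting $t\to-\infty$, we see that it vanishes unless $i+2\mu_j\le\gamma$. So $w$ is affine, and $\cH_\gamma(u)=\cA(u)$.

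Now let $u$ be any model, and suppose that $\dim\cH_{3/2}(u)>n+2$. As $r\to\infty$, the functions $r^{-2}u(r\,\cdot)$ converge in $C^1_{\rm loc}$ to a cylinder or a sphere. Choose affinely independent points $Y_0,\dots,Y_{n+1}$ off its critical set, and let $r_i\to\infty$. There are nonzero $w_i\in\cH_{3/2}(u)$ that vanish at $r_iY_0,\dots,r_iY_{n+1}$.

The function $g_i(\rho)=\rho^{-7/4}S_{w_i}(\rho)$ tends to zero as $\rho\to\infty$. Choose $\rho_i\ge r_i$ with $g_i(\rho_i)\ge\frac12\sup_{\rho\ge r_i}g_i>0$. If $g_i(r_i)/g_i(\rho_i)\to0$ along a subsequence, then $w_i(\rho_i\,\cdot)/S_{w_i}(\rho_i)$ contradicts Lemma \ref{select}(b), with $\gamma=7/4$ and $s_i=r_i/\rho_i$. Otherwise, Lemma \ref{select}(a) applies to $w_i(r_i\,\cdot)/S_{w_i}(r_i)$. Its limit is a nonzero affine function vanishing at $Y_0,\dots,Y_{n+1}$, which is impossible.
\end{proof}

\section{A criterion for nondegeneracy}\label{s5}

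In this section $\ve$ is fixed. We show that a singularity is nondegenerate if no directional derivative of the arrival time decays too fast.

\begin{proposition}\label{crit}
Let $p$ be a critical point of $u=u_\ve$, and put $S_a(r)=\sup_{B_r(p)}|\partial_au|$. Suppose that there are $R$ and $C$ such that
\begin{equation}\label{growth}
0<S_a(\rho)\le C(\rho/r)^{3/2}S_a(r)\qquad\text{for }0\ne a\in\R^{n+1},\quad 0<r\le\rho\le R .
\end{equation}
Then the singularity at $p$ is nondegenerate.
\end{proposition}

\begin{proof}
We may assume that $p=0$, that $u(0)=0$, and that \eqref{normal} holds with $l\ge1$ in coordinates $(y,z)$. Put $\varrho=\sqrt{2(n-l)}$ and $u^\tau(X)=e^\tau u(e^{-\tau/2}X)$, so that the rescaled flow is $\bar M_\tau=\{u^\tau=-1\}$. Let $w_a=\partial_au^\tau$ and $\sigma_a=\sup_{B_1}|w_a|\le C_0|a|$. By \eqref{growth},
\begin{equation}\label{wa}
|w_a|\le C\sigma_a(1+|X|)^{3/2}\qquad\text{for }|X|\le Re^{\tau/2}.
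\end{equation}
By Lemma \ref{select}(a), along any sequences $\tau\to\infty$ and $a\ne0$, the function $w_a/\sigma_a$ subconverges to a nonzero linear function $b\cdot X$.

\medskip\noindent\textbf{Step 1:} \emph{Estimates for $|y|\le\tau^{1/10}$.}
For a unit vector $a\in\R^l$, \eqref{normal} gives $w_a=O(1/\tau)$ on bounded parts of $\bar M_\tau$. A nonzero linear function cannot vanish on $\cC_{n,l}\cap B_{2\varrho}$, so
\begin{equation}\label{sig}
\sigma_a\le C/\tau\qquad\text{for unit vectors }a\in\R^l .
\end{equation}
For $y=0$ and $\varrho/2\le|z|\le2\varrho$, \eqref{normal} gives $u^\tau=-|z|^2/\varrho^2+O(1/\tau)$. Integrating \eqref{wa} in $y$, we obtain
\[
\big|u^\tau+|z|^2/\varrho^2\big|\le C\tau^{-1}(1+|y|)^{5/2}\qquad\text{for }|y|\le2\tau^{1/10},\quad \varrho/2\le|z|\le2\varrho .
\]
The right side tends to zero uniformly. By \eqref{bounds}, the gradients are close as well, and the level sets near $-1$ in this region are graphs with bounded geometry. For $|y|\le\tau^{1/10}$, interior estimates now give
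\[
|\nabla^jv|\le C\tau^{-1}(1+|y|)^3\quad(j\le3),\qquad |\nabla w_a|\le C\sigma_a(1+|y|)^2 .
\]
Hence the speed $\varsigma=\frac12X\cdot\nu-H$ of the rescaled flow satisfies
\begin{equation}\label{dom}
|\varsigma|+|\nabla\log H|\le C\tau^{-1}(1+|y|)^4 .
\end{equation}
Let $P$ be the orthogonal projection onto the span of the $e_i$ with $i\in\cI$. On compact sets, up to errors $O(\tau^{-2})$,
\[
\varsigma=\Delta v-\tfrac12y\cdot\nabla v+v,\qquad H=\tfrac\varrho2-\tfrac v2-\Delta v ,
\]
and the second expansion may be differentiated. Inserting \eqref{normal}, we find that locally uniformly
\begin{equation}\label{lim}
\tau\varsigma\to0,\qquad \tau\nabla\log H\to-\tfrac12PX .
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{An ordinary differential equation for the linear modes.}
Let $d\mu$ be the area measure of the graph, weighted by $e^{-|X|^2/4}$, and put $\mathcal L=\Delta-\frac12X\cdot\nabla+\frac12$. Along the rescaled flow,
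\[
\partial_\tau w_a=\mathcal Lw_a+2\nabla\log H\cdot\nabla w_a,\qquad
\partial_\tau X=\mathcal LX=\varsigma\nu,\qquad \partial_\tau d\mu=-\varsigma^2d\mu .
\]
Let $\chi$ be a standard cutoff function of $|y|/\tau^{1/10}$. Define a matrix $\mathsf C(\tau)$ by $\mathsf Ca=\int\chi w_aX\,d\mu$. Integration by parts gives
\[
\dot{\mathsf C}a=\int\chi\big(2(\nabla\log H\cdot\nabla w_a)X+2\varsigma w_a\nu-\varsigma^2w_aX\big)\,d\mu+O\big(\sigma_ae^{-\tau^{1/10}}\big).
\]
The matrix $\mathsf J=\int_{\cC_{n,l}}X\otimes X\,e^{-|X|^2/4}$ is diagonal and positive definite. Along a sequence with $w_a/\sigma_a\to b\cdot X$, dominated convergence, \eqref{dom} and \eqref{lim} give
\[
\sigma_a^{-1}\mathsf Ca\to\mathsf Jb\ne0,\qquad \sigma_a^{-1}\tau\dot{\mathsf C}a\to-\mathsf JPb=-P\mathsf Jb .
\]
The sequences were arbitrary. Therefore $\mathsf C$ is invertible for large $\tau$, and $\tau\dot{\mathsf C}\mathsf C^{-1}\to-P$. Taking the trace and integrating, we get
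\[
|\det\mathsf C|=\tau^{-|\cI|+o(1)} .
\]
On the other hand, the columns of $\mathsf C$ are bounded, and the first $l$ of them are $O(1/\tau)$ by \eqref{sig}. So $|\det\mathsf C|\le C\tau^{-l}$, and hence $|\cI|=l$.
\end{proof}

\section{Counting the singularities and the proof of Theorem \ref{main}}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
We argue along an arbitrary sequence $\ve_i\to0$ and write $u_i=u_{\ve_i}$.

\medskip\noindent\textbf{Step 1:} \emph{Existence, position and time.}
By Lemma \ref{graph}, the singular points in $\cQ_\Omega$ satisfy $|t-1|\le L^{-6}$ and $|x'|\le CL^{-3}$. So they are the zeros, lying over $\Omega$ and near the axis, of
\[
\cF_i=(\ve_i^{-1}D_xu_i,\ D_{x'}u_i).
\]
By Propositions \ref{arr} and \ref{C1}, $\cF_i\to\cF=(D_xV,-x'/m)$ locally uniformly on $W\cap B_d$. By \eqref{V}, the zeros of $\cF$ over $\bar\Omega$ are the points $(\xi_\alpha,0)$. Hence the singular points in $\cQ_\Omega$ accumulate only there.

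Fix one of these zeros, $p_0=(\xi,0)$. The map $\cF$ is differentiable at $p_0$, and
\begin{equation}\label{DF}
D\cF(p_0)=\begin{pmatrix}\frac2qD^2F(\xi)&b(\xi)\\0&-\frac1mI\end{pmatrix}
\end{equation}
is invertible. So $\cF$ has local degree $\pm1$ at $p_0$, and there are zeros $p_i\to p_0$ of $\cF_i$. Evaluating the second limit of Proposition \ref{C1} at $p_i$ gives $\ve_i^{-1}(u_i(p_i)-1)\to\frac2qF(\xi)$.

\medskip\noindent\textbf{Step 2:} \emph{For large $i$, the estimate \eqref{growth} holds at $p_i$, with $R$ and $C$ independent of $i$.}
For $a=(a_x,a')$ we have $\partial_au_i=\hat a\cdot\cF_i$, where $\hat a=(\ve_ia_x,a')$. We normalize so that $|\hat a|=1$, and write $S_{i,a}(r)=\sup_{B_r(p_i)}|\partial_au_i|$. By \eqref{DF} and the uniform convergence of $\cF_i$, there is $R>0$ such that
\begin{equation}\label{macro}
S_{i,a}(R)\le C,\qquad \liminf_{i\to\infty}\ \inf_a S_{i,a}(\rho)\ge c\rho\quad\text{for each fixed }\rho\le R .
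\end{equation}
Suppose that the claim fails. Then there are $a_i$ and $r_i$ such that $g_i(\rho)=\rho^{-3/2}S_{i,a_i}(\rho)$ satisfies $g_i(r_i)/g_i(\rho_i)\to0$, where $\rho_i$ maximizes $g_i$ on $[r_i,R]$. By \eqref{macro}, $r_i\to0$. The lower bound in \eqref{macro} then gives $g_i(\rho_i)\to\infty$, and the upper bound gives $\rho_i\to0$.

Rescale by $\rho_i$ about $p_i$. The arrival times subconverge to a model by Proposition \ref{arr}(b). In view of Proposition \ref{liouville}, the functions $\partial_{a_i}u_i(p_i+\rho_i\,\cdot)/S_{i,a_i}(\rho_i)$ contradict Lemma \ref{select}(b), with $s_i=r_i/\rho_i$. This proves the claim.

By Proposition \ref{crit}, \emph{the singularity at $p_i$ is nondegenerate.} We record a second consequence. Put
\[
u_{i,r}(X)=r^{-2}\big(u_i(p_i+rX)-u_i(p_i)\big).
\]
Let $r_i\to0$ and $a_i\ne0$, and suppose that $u_{i,r_i}$ converges to a model $u$. By Lemma \ref{select}(a), locally uniformly along a subsequence,
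\begin{equation}\label{blow}
\frac{\partial_{a_i}u_{i,r_i}}{\sup_{B_1}|\partial_{a_i}u_{i,r_i}|}\to w\in\cA_0(u)\setminus\{0\},\qquad
\cA_0(u)=\operatorname{span}\{y_j,\ \partial_{z_j}u\}.
\end{equation}
There is no constant term, because $Du_i(p_i)=0$.

\medskip\noindent\textbf{Step 3:} \emph{Uniqueness.}
Suppose that $p_i'\ne p_i$ are critical points of $u_i$ that also tend to $p_0$. Put $r_i=|p_i'-p_i|$. We may assume that $u_{i,r_i}$ converges to a model $u$, and that $(p_i'-p_i)/r_i\to e$. The unit vector $e$ is a critical point of $u$, so it lies in $\R^l\times\{0\}$. Evaluation at $e$ is therefore a nonzero functional on the $(n+1)$-dimensional space $\cA_0(u)$. Choose $Y_1,\dots,Y_n$ so that no nonzero element of $\cA_0(u)$ vanishes at all of $e,Y_1,\dots,Y_n$.

Since $a$ ranges over $\R^{n+1}$, there is $a_i\ne0$ such that $\partial_{a_i}u_{i,r_i}$ vanishes at $Y_1,\dots,Y_n$. This function also vanishes at $(p_i'-p_i)/r_i$. So the limit in \eqref{blow} is zero, a contradiction.

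\medskip\noindent\textbf{Step 4:} \emph{The type of the singularity.}
Fix a smooth, radial, compactly supported function $\omega\ge0$ with $\omega=1$ on $B_{2\sqrt n}$. Define
\[
\mathsf B_i(r)=\int_{\{u_{i,r}=-1\}}\nu\otimes X\;\omega .
\]
Let $\bar r_i\to0$ be any sequence. Models have no critical point at level $-1$. Hence, for large $i$ and all $r\le\bar r_i$, the level set is smooth on the support of $\omega$, and $\mathsf B_i$ is continuous on $(0,\bar r_i]$. It is symmetric, since by the divergence theorem it equals the integral of $D(\omega X)$ over $\{u_{i,r}>-1\}$.

We claim that $\mathsf B_i(r)$ is invertible for large $i$ and all $r\le\bar r_i$. Otherwise there are $r_i\le\bar r_i$ and $a_i\ne0$ in the kernel of $\mathsf B_i(r_i)$. Since $\nu\cdot a=-H\partial_au_{i,r}$, the limit $w=\sum\alpha_jy_j+\sum\beta_j\partial_{z_j}u$ in \eqref{blow} satisfies
\[
\int_{\{u=-1\}}wHX\,\omega=0 .
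\]
By reflection symmetry, the components of this vector are
\[
\alpha_j\int y_j^2H\omega\qquad\text{and}\qquad\beta_j\int z_j\,\partial_{z_j}u\;H\omega .
\]
Strict convexity and symmetry give $z_j\partial_{z_j}u<0$ for $z_j\ne0$. By avoidance, $\{u=-1\}$ meets $\bar B_{\sqrt{2n}}$. So none of these integrals vanishes, and $w=0$. This contradiction proves the claim. In particular, the signature of $\mathsf B_i(r)$ is constant on $(0,\bar r_i]$. We compute it at both ends.

Choose $\bar r_i\to0$ so slowly that $\bar r_i^{-1}\cF_i(p_i+\bar r_iX)\to D\cF(p_0)X$ locally uniformly. Then $u_{i,\bar r_i}\to-|x'|^2/(2m)$. By \eqref{DF}, in the splitting $\R^k\times\R^{m+1}$,
\[
\mathsf B_i(\bar r_i)=\begin{pmatrix}-\ve_i\big(c_1D^2F(\xi)+o(1)\big)&O(\ve_i)\\O(\ve_i)&c_2I+o(1)\end{pmatrix},\qquad c_1,c_2>0 .
\]
The off-diagonal blocks contribute $O(\ve_i^2)$ to the Schur complement. If $\xi$ has index $j$, this matrix therefore has exactly $k-j$ negative eigenvalues.

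Now fix a large $i$, let the singularity at $p_i$ be modeled on $\cC_{n,l}$, and let $r=e^{-\tau/2}\to0$. By nondegeneracy, $\nu_y=-\sqrt{2(n-l)}\,y/(2\tau)+o(1/\tau)$ on the support of $\omega$. In the splitting $\R^l\times\R^{n+1-l}$ we obtain
\[
\mathsf B_i(r)=\begin{pmatrix}-\tau^{-1}\big(c_3I+o(1)\big)&O(\tau^{-1})\\O(\tau^{-1})&c_4I+o(1)\end{pmatrix},\qquad c_3,c_4>0,
\]
where only the lower block is present if $l=0$. This matrix has exactly $l$ negative eigenvalues. Hence $l=k-j$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
For every $e\ne0$, the distribution $\partial_e^2\bar f$ is a nonnegative measure. It is nonzero, because $\bar f$ tends to infinity. Hence $\partial_e^2F>0$ everywhere. Also $F\ge\bar f$ by Jensen's inequality. So $F$ has exactly one critical point, which is a nondegenerate minimum, and Theorem \ref{main} applies.
\end{proof}

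\section{Optimality of the hypotheses}\label{s7}

We finish by showing that a small change of the initial data just outside $B_L$ can remove any singularity with $|x|>d$.

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $\xi=|\xi|e_1$. Fix $0<\eta\le\min\{(|\xi|-d)/8,\ q/20\}$ and put $\delta=e^{-\eta L}$. Let
\[
\phi(x_1,t)=\big(4\pi(t+L^{-3})\big)^{-1/2}\exp\Big(-\frac{(x_1-L-\eta)^2}{4(t+L^{-3})}\Big).
\]
Let $M^\ve_0$ be any closed embedded hypersurface that coincides in $B_{13L}$ with the graph of
\[
U=q+\ve|x-\xi|^2+\delta\int_{-\infty}^{x_1}\phi(s,0)\,ds .
\]
For $|x|\le L$ the last term is at most $e^{-\eta^2L^3/4}=o(\ve)$, and its gradient tends to zero. So \eqref{H1} and \eqref{H2} hold with $f=|x-\xi|^2$.

Lemma \ref{graph} applies on the ball of radius $L'=12L$, with $\Phi=2\delta+e^{L'-L'^2/2}\Psi_{L'/2}$. Put $t_0=1-L'^{-6}$. Each derivative of $U$ is at most $L^C\delta$, so the Schauder estimates hold up to $t=0$. Thus, in $B_{3L}\times[0,t_0]$, the flow is a mean convex graph with $|\nabla^jv|\le L^C\delta$ for $j\le3$. In this region $|\phi'|+|\phi''|\le L^C\phi$, where primes denote derivatives in $x_1$. Therefore
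\[
\cP\phi=\nu_1^2\phi''-2\phi'\,e_1\cdot\nabla\log H\le\phi ,
\]
and $e^{-t}\phi$ is a subsolution of $\cP$. By \eqref{psi}, $e^t\hat\Phi$ is a supersolution, where $\hat\Phi=\ve\Psi_1+e^{-2L^2}\Psi_L$.

Let $w=-\nu_1/H=\partial_1u_\ve$. At $t=0$ we have $w\ge c\delta\phi-C\ve(1+|X|)$, and on $\partial B_{3L}$ we have $\hat\Phi\ge e^{L^2/2}$. The maximum principle gives
\[
w\ge c\delta\phi-C\hat\Phi\qquad\text{in }B_{3L}\times[0,t_0].
\]
In $B_{3\eta}((\xi,0))$ we have $x_1\ge d+5\eta$. Since $t_0+L^{-3}\ge1$, at time $t_0$ in this ball
\[
\hat\Phi\le C\ve,\qquad \delta\phi\ge c\,e^{-\eta L}e^{-(L-d-4\eta)^2/4}\ge c\,\ve\,e^{\eta L}.
\]
So $w\ge\ve$ there for small $\ve$.

Finally, let $p\in B_{2\eta}((\xi,0))$ with $u_\ve(p)>t_0$. Lemma \ref{max}, applied to $\ve-w$ with $r=L'^{-3}$ and $R=\eta$, gives $\ve-w(p)\le Ce^{-\eta L'^3}<\ve$. Hence $\partial_1u_\ve(p)>0$, and $p$ is a regular point. By Lemma \ref{graph}, there is no singular point in $\cQ_\Omega$ for $\Omega=\{|x-\xi|<\eta\}$.
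\end{proof}

\begin{remark}\label{deg}
Let $\xi$ be a degenerate critical point of $F$ with $|\xi|<d$. Then the error $f_\ve-f$ can be chosen so that at least two singular points converge to $(\xi,0,1)$. Indeed, let $e$ be a unit vector in the kernel of $D^2F(\xi)$, so that $DF(\xi+se)=O(s^2)$. Adding to $F$ a quadratic form in $x-\xi$ of size $O(s)$ makes both $\xi$ and $\xi+se$ critical points. Adding a generic small multiple of $|x-\xi|^2|x-\xi-se|^2$ makes both nondegenerate. Let $Q_s$ be the sum of these two polynomials. Apply Theorem \ref{main} to $f+e^{-\Delta}Q_s$, and let $s\to0$ sufficiently slowly as $\ve\to0$.
\end{remark}

\end{document}
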